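\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\sat}[1]{\langle #1\rangle}
\newcommand{\jk}[1]{\mathsf{jk}_{#1}}
\newcommand{\jtb}{\mathsf{jt}_\Box}
\newcommand{\jtd}{\mathsf{jt}_\Diamond}
\newcommand{\jfb}{\mathsf{j4}_\Box}
\newcommand{\jfd}{\mathsf{j4}_\Diamond}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\Ax}{\mathsf{Ax}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Fm}{\mathcal{L}_{\mathsf J}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\upd}{\mathbin{\triangleright}}
\newcommand{\reg}{\mathsf{reg}}
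\newcommand{\JX}{\mathsf{J}(\mathcal X)}

\title{Intuitionistic Justification Logic Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Intuitionistic justification logic refines the boxes and diamonds of intuitionistic modal logic into proof terms and satisfier terms. The logics $\nm{JIK}$, $\nm{JIKt}$, $\nm{JIK4}$ and $\nm{JIS4}$ obtained in this way all realise decidable modal logics.

We prove that all four are undecidable. Over the usual Hilbert axioms for intuitionistic logic, this holds for every schematic constant specification, including the total one. We also locate the boundary between the constructive logic $\nm{JCK}$ and $\nm{JIK}$. When each axiom has a constant of its own, the local update axiom and the distribution of satisfiers over disjunction each cause undecidability, and without these two axioms the logic is decidable. Finally, we show that local update rules out an arithmetical semantics in the style of the Logic of Proofs.
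\end{abstract}

\section{Introduction}

In justification logic a claim of knowledge comes with its evidence. Where modal logic says $\Box A$, justification logic says $[t]A$, meaning that the term $t$ is a proof of $A$. A \emph{realisation} of a modal formula fills each modality with a term. We ask whether an algorithm can tell if the resulting formula is a theorem.

\textbf{Decidability of justification logic.}
For Artemov's Logic of Proofs $\nm{LP}$~\cite{Art01} the answer is positive. Mkrtychev~\cite{Mkr97} proved decidability, and Kuznets~\cite{Kuz00} placed the logic in $\Pi^p_2$, whereas its modal counterpart $\nm{S4}$ is PSPACE-complete. Decidability extends to the usual sublogics of $\nm{LP}$~\cite{Kuz08,BKS13} and, for finite constant specifications, to negative introspection~\cite{Stu13}.

\textbf{Constant specifications.}
A justification logic depends on a specification of which constants justify which axioms. It is known that an undecidable problem can be hidden in a decidable specification~\cite{Kuz05}. The standard decidability theorems exclude this by asking the specification to be \emph{schematic}, so that constants justify whole axiom schemes. The main example is the \emph{total} specification, in which every constant justifies every axiom.

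\textbf{Explicit diamonds.}
Intuitionistically, $\Diamond$ is not definable from $\Box$ and needs terms of its own. Kuznets, Marin and Stra{\ss}burger~\cite{KMS21} introduced such terms, called \emph{satisfiers}, for the constructive modal logic $\nm{CK}$. Marin and Padhiar~\cite{MP25} added a \emph{local update} operation and obtained counterparts $\nm{JIK}$, $\nm{JIKt}$, $\nm{JIK4}$ and $\nm{JIS4}$ of Fischer Servi's logic $\nm{IK}$ and three of its extensions. These four modal logics are decidable~\cite{Sim94,GKMMS23,Pia26}. Marin, Padhiar and Shillito~\cite{MPS26} then gave $\nm{JIK}$ a complete semantics in the style of Mkrtychev and proved realisation for every schematic specification. They left open whether the new operations have a formal reading in Heyting arithmetic. To our knowledge, the decision problem has not been settled for any of the four justification logics.

\textbf{Contributions.}
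We prove that $\nm{JIK}$, $\nm{JIKt}$, $\nm{JIK4}$ and $\nm{JIS4}$ are undecidable for every schematic constant specification (Theorem~\ref{thm:main}). We determine which of the axioms that $\nm{JIK}$ adds to its constructive base are responsible (Theorem~\ref{thm:dichotomy}). We also show that the arithmetical question has a negative answer if proof terms are to denote proofs in Artemov's sense (Corollary~\ref{cor:arith}).

The main difficulty lies in the total specification. There, a term designed to perform one step of a computation also justifies many unintended formulas. Buss and Kuznets~\cite{BK12} face the same difficulty in their lower bounds, but here the errors can accumulate over an unbounded run. Our solution is to store a counter as the \emph{depth} of an atom in a conjunction. A fixed term can only move an atom by a bounded distance, so checking depths modulo a large number after each step catches every error.

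\textbf{Outline.}
Section~\ref{sec:prelim} introduces the logics and states the main theorems. Section~\ref{sec:trees} develops the error-tolerant simulation of counter machines. Section~\ref{sec:jik} implements it in $\nm{JIK}$ and $\nm{JIKt}$, and Section~\ref{sec:jis4} implements it, by a different mechanism, in $\nm{JIK4}$ and $\nm{JIS4}$. Section~\ref{sec:between} treats the sublogics of $\nm{JIK}$. Section~\ref{sec:concl} lists the remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Intuitionistic Justification Logics}

We use the language of~\cite{MPS26}. \emph{Proof terms}, \emph{satisfiers} and the set $\Fm$ of \emph{formulas} are given by
\begin{gather*}
t ::= c \mid x \mid t\cdot t \mid t+t \mid {!t} \mid m\upd t
\qquad\qquad
m ::= a \mid m\sqcup m \mid t\star m\\
A ::= p \mid \bot \mid A\wedge A \mid A\vee A \mid A\to A \mid [t]A \mid \sat{m}A
\end{gather*}
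where $c$ is a constant, $x$ a proof variable, $a$ a satisfier variable and $p$ an atom. We call $[t]A$ a \emph{box formula} and $\sat mA$ a \emph{diamond formula}, and write $\neg A$ for $A\to\bot$. Application $\cdot$ associates to the left. Implication associates to the right and binds more weakly than $\wedge$ and $\vee$.

Every formula can be written uniquely as $A_1\to\dots\to A_n\to B$ where $B$ is not an implication. We call $n$ its \emph{arity} and $B$ its \emph{tail}. The \emph{consequent} of $A\to B$ is $B$, and the \emph{conjuncts} of $A\wedge B$ are just $A$ and $B$.

\begin{figure}[t]
\centering
$\begin{array}{ll@{\qquad}ll}
\multicolumn{4}{l}{\text{\emph{Propositional axioms}~\cite{TS00}}}\\[2pt]
\cK & A\to B\to A & \cS & (A\to B\to C)\to(A\to B)\to A\to C\\
\nm{pair} & A\to B\to A\wedge B & \nm{case} & (A\to C)\to(B\to C)\to A\vee B\to C\\
\nm{fst} & A\wedge B\to A & \nm{inl} & A\to A\vee B\\
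\nm{snd} & A\wedge B\to B & \nm{inr} & B\to A\vee B\\
\nm{efq} & \bot\to A\\[6pt]
\multicolumn{4}{l}{\text{\emph{Basic justification axioms}}}\\[2pt]
\jk1 & [s](A\to B)\to[t]A\to[s\cdot t]B & \nm{j{+}} & [s]A\to[s+t]A,\quad [t]A\to[s+t]A\\
\jk2 & [s](A\to B)\to\sat mA\to\sat{s\star m}B & \nm{j{\sqcup}} & \sat mA\to\sat{m\sqcup n}A,\quad \sat nA\to\sat{m\sqcup n}A\\[6pt]
\multicolumn{4}{l}{\text{\emph{Optional axioms}}}\\[2pt]
\jk3 & \sat m(A\vee B)\to\sat mA\vee\sat mB & \jtb & [t]A\to A\\
\jk4 & (\sat mA\to[t]B)\to[m\upd t](A\to B) & \jtd & A\to\sat mA\\
\jk5 & \sat m\bot\to\bot & \jfb & [t]A\to[!t][t]A\\
 & & \jfd & \sat m\sat nA\to\sat nA
\end{array}$
\caption{Axiom schemes}\label{fig:ax}
\end{figure}

\begin{definition}[Logics and constant specifications]
Let $\mathcal X$ be a set of optional axioms from Figure~\ref{fig:ax}. The axioms of $\JX$ are the propositional axioms, the basic justification axioms and those in $\mathcal X$. A \emph{constant specification} $\CS$ assigns to each constant $c$ a set $\CS(c)$ of instances of these axioms. The logic $\JX_\CS$ is generated by modus ponens from the axiom instances and the formulas
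\[
[!^kc]\dots[!c][c]A\qquad(A\in\CS(c),\ k\ge0).\tag{$\nm{can}$}
\]
We call $\CS$ \emph{schematic} if each $\CS(c)$ consists of all instances of some set of axiom schemes, and each scheme belongs to some constant. It is \emph{total} if each scheme belongs to every constant. It is \emph{separating} if it is schematic and each scheme is the only scheme of some constant.
\end{definition}

We put $\nm{JCK}=\nm J(\emptyset)$ and $\nm{JIK}=\nm J(\{\jk3,\jk4,\jk5\})$. Adding $\jtb,\jtd$ to $\nm{JIK}$ gives $\nm{JIKt}$, adding $\jfb,\jfd$ gives $\nm{JIK4}$, and adding all four gives $\nm{JIS4}$. For all these logics we use the form of $\nm{can}$ from~\cite{MPS26}. \emph{From now on $\CS$ is a fixed schematic specification}, and $\vdash$ is derivability in $\JX_\CS$. The deduction theorem holds as usual.

\subsection{Properties of Proof Terms}

The next lemma is standard. Its proof in~\cite{MPS26} uses no optional axiom and applies to every $\JX_\CS$.

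\begin{lemma}[Lifting Lemma]\label{lem:lift}
Let $t_1,\dots,t_k$ be proof terms and $m$ a satisfier. If $A_1,\dots,A_k\vdash A$, then $[t_1]A_1,\dots,[t_k]A_k\vdash[t]A$ for some $t$. If $A_1,\dots,A_k,B\vdash A$, then $[t_1]A_1,\dots,[t_k]A_k,\sat mB\vdash\sat nA$ for some $n$.
\end{lemma}

For sets of formulas put $U\cdot V=\{B\mid A\to B\in U\text{ for some }A\in V\}$. A term is \emph{closed} if it is built from constants by $\cdot$ and $+$. Its \emph{extension} is given by
\[
|c|=\CS(c),\qquad |s\cdot t|=|s|\cdot|t|,\qquad |s+t|=|s|\cup|t|.
\]
If $A\in|u|$, then $\vdash[u]A$. A \emph{scheme} is built like a formula, with metavariables in place of atoms and term variables. The representation of extensions by schemes is the one used in~\cite{Kuz00}.

\begin{lemma}[Scheme Lemma]\label{lem:schemes}\leavevmode
\begin{enumerate}
\item For every intuitionistically valid propositional scheme there is a closed term whose extension contains all its instances.
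\item For every closed $u$, the set $|u|$ consists of the instances of finitely many schemes. Each of them is intuitionistically valid once its modalities are erased.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, take a Hilbert proof of the scheme, and replace axioms by their constants and modus ponens by $\cdot$. For 2, use induction on $u$. The claim holds for constants by inspection of Figure~\ref{fig:ax}, and sums are immediate. The schemes for $s\cdot t$ are the $H\sigma$ such that $G\to H$ is a scheme for $s$, $G'$ is a renamed-apart scheme for $t$, and $\sigma$ is a most general unifier of $G$ and $G'$. This list is complete because a valid scheme is never a bare metavariable.
\end{proof}

Let $\Ax$ be the set of instances of \emph{all} schemes in Figure~\ref{fig:ax}. We reuse the names $\cK,\cS,\nm{pair},\dots$ for constants that justify the corresponding schemes, and write $\nm{app}$ for a constant that justifies $\jk1$. These constants may all coincide. The only upper bound we have on their extensions is $\Ax$, so we need to know what an arbitrary axiom can do.

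\begin{lemma}[Application Lemma]\label{lem:app}\leavevmode
\begin{enumerate}
\item Let $F\to G\to H\in\Ax$, where $F$ is neither a box formula nor $\bot$. Then one of the following holds.
\begin{itemize}
\item[(a)] $H=F$.
\item[(b)] $H=F\wedge G$.
\item[(c)] $F=A\to B\to C$, \ $G=A\to B$ \ and \ $H=A\to C$.
\item[(d)] $F=A\to C$, \ $G=B\to C$ \ and \ $H=A\vee B\to C$.
\item[(e)] $F$ is a conjunction and $G\to H$ is one of its conjuncts.
\end{itemize}
In cases (a), (c) and (d), the formula $H$ has the same tail as $F$.
\item Let $F\to G\in\Ax$, where $F$ is an atom, a disjunction, a formula $\sat mA$ with $A\neq\bot$, or an implication whose consequent is not a box formula. Then $G$ is an implication, a disjunction or a diamond formula.
\end{enumerate}
\end{lemma}
\begin{proof}
The schemes whose consequent can be an implication are $\cK$, $\nm{pair}$, $\cS$, $\nm{case}$, $\nm{fst}$, $\nm{snd}$, $\nm{efq}$, $\jk1$, $\jk2$ and $\jtb$. The hypothesis of 1 excludes the last four. In 2, the axiom can only be an instance of $\cK$, $\nm{pair}$, $\cS$, $\nm{case}$, $\nm{inl}$, $\nm{inr}$, $\jk3$, $\nm{j{\sqcup}}$, $\jtd$ or $\jfd$.
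\end{proof}

Throughout the paper, (a)--(e) refer to the cases of this lemma.

\subsection{Models}

We use a variant of the basic models of~\cite{MPS26} in which $\jtb$ and $\jtd$ hold automatically. For proof terms this device is due to Mkrtychev~\cite{Mkr97}.

\begin{definition}[Model]
A \emph{model} is an intuitionistic Kripke model together with sets of formulas $E_w(t)$ and $E_w(m)$ that grow with the world $w$. Forcing is extended by
\[
w\Vdash[t]A\iff A\in E_w(t)\text{ and }w\Vdash A,\qquad
w\Vdash\sat mA\iff A\in E_w(m)\text{ or }w\Vdash A.
\]
We require the following at every world.
\begin{itemize}
\item[(E1)] If $w\Vdash[s](A\to B)$ and $w\Vdash[t]A$, then $B\in E_w(s\cdot t)$.
\item[(E2)] If $w\Vdash[s](A\to B)$ and $A\in E_w(m)$, then $B\in E_w(s\star m)$.
\item[(E3)] $\CS(c)\subseteq E_w(c)$, \ $E_w(s)\cup E_w(t)\subseteq E_w(s+t)$, \ $E_w(m)\cup E_w(n)\subseteq E_w(m\sqcup n)$, and $[t]A\in E_w(!t)$ whenever $A\in E_w(t)$.
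\item[(E4)] $\bot\notin E_w(m)$, and $A\vee B\in E_w(m)$ implies $A\in E_w(m)$ or $B\in E_w(m)$.
\item[(E5)] If $w\Vdash\sat mA\to[t]B$, then $A\to B\in E_w(m\upd t)$.
\end{itemize}
\end{definition}

\begin{lemma}[Soundness]\label{lem:sound}
A model forces all theorems of $\JX_\CS$, provided that $\jfd\notin\mathcal X$ or that all sets $E_w(m)$ are empty.
\end{lemma}
\begin{proof}
Forcing is monotone, so the propositional axioms hold. The forcing clauses give $\jtb$ and $\jtd$. Then (E1) and (E2) give $\jk1$ and $\jk2$, (E3) gives $\nm{j{+}}$, $\nm{j{\sqcup}}$ and $\jfb$, and (E4) gives $\jk3$ and $\jk5$. If $w\Vdash\sat mA\to[t]B$, then $w\Vdash A\to B$ by $\jtd$ and $\jtb$, so (E5) gives $\jk4$. If all $E_w(m)$ are empty, then $\sat mA$ is equivalent to $A$, which gives $\jfd$. Finally, $\nm{can}$ follows from (E3) and the validity of the axioms.
\end{proof}

\subsection{The Decision Problem}

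The rest of the paper proves the next two theorems.

\begin{theorem}[Undecidability Theorem]\label{thm:main}
For every schematic constant specification, each of the logics $\nm{JIK}$, $\nm{JIKt}$, $\nm{JIK4}$ and $\nm{JIS4}$ is undecidable. If the specification is decidable, as the total one is, the logic is $\Sigma^0_1$-complete.
\end{theorem}

\begin{theorem}[Dichotomy Theorem]\label{thm:dichotomy}
Let $\mathcal X\subseteq\{\jk3,\jk4,\jk5\}$, and let $\CS$ be decidable and separating. Then $\JX_\CS$ is decidable if and only if $\mathcal X$ contains neither $\jk3$ nor $\jk4$.
\end{theorem}

A \emph{(two-counter) machine} has finitely many states and finitely many transitions $(\rho,g,\delta,\rho')$. The guard $g$ says of each counter whether it must be zero or positive. The update $\delta$ lies in $\{-1,0,1\}^2$, with $\delta_i\ge0$ if counter $i$ must be zero. The transition leads from $(\rho,\vec n)$ to $(\rho',\vec n+\delta)$ whenever $\vec n\in\mathbb N^2$ satisfies $g$. A configuration is \emph{reachable} if it can be reached from $(\rho_0,\vec 0)$, and the machine \emph{accepts} if $(\rho_f,\vec0)$ is reachable. Acceptance is $\Sigma^0_1$-complete~\cite{Min67}.

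\section{Tree Systems}\label{sec:trees}

In this section we translate machines into closure conditions on sets of formulas. The translation tolerates whatever else the closed terms in it may justify.

\subsection{Readings and Rigidity}

A \emph{tree} is a formula built from atoms by $\wedge$ alone. The \emph{depth} of an occurrence in a tree is the number of conjunctions above it. A tree $P$ is \emph{$d$-close} to a tree $Z$ if, for every occurrence of an atom at depth $n$ in $P$, the same atom occurs in $Z$ at some depth $n'$ with $|n-n'|\le d$.

The axioms $\jk3$ and $\jk5$ will force us to consider trees mixed with disjunctions and false formulas. Let $\Tr$ be the set of formulas that are classically true when all modalities are erased and all atoms are true. It contains $\Ax$ and is closed under modus ponens.

\begin{definition}[Readings]
The \emph{readings} of $A\wedge B$ are the formulas $A'\wedge B'$ where $A'$ is a reading of $A$ and $B'$ is a reading of $B$. The readings of $A\vee B$ are those of $A$ and those of $B$. Any other formula is its own only reading if it is in $\Tr$, and has no reading otherwise. For a set $C$ of formulas we put
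\[
\widehat C=\{A\mid\text{every reading of $A$ is in $C$}\},\qquad
C^\wedge=C\cup\{A\wedge B\mid A\in C\text{ or }B\in C\}.
\]
\end{definition}

A formula has a reading exactly when it is in $\Tr$, and a tree is its own only reading. Hence $\widehat C$ contains every formula outside $\Tr$. It is also closed under $\vee$, and $\widehat C\cap\widehat D=\widehat{C\cap D}$.

\begin{lemma}[Rigidity Lemma]\label{lem:rigid}
For each closed term $u$ there is a number $d_u$ with the following property. Suppose that $Z\to P\in|u|$, that every reading of $P$ is a tree, and that the tree $Z'$ is a reading of $Z$. Then some reading of $P$ is $d_u$-close to $Z'$.
\end{lemma}
\begin{proof}
Let $d_u$ bound the heights of the schemes given by Lemma~\ref{lem:schemes}. Write $Z\to P$ as $(Z_0\to P_0)\sigma$ for one of these schemes.

Descend through $Z_0$ along the reading $Z'$, taking both sides of each conjunction and the chosen side of each disjunction. The leaves of $Z'$ are atoms and schemes contain no atoms, so the descent stops only at metavariables. Call these \emph{used}. For each used $\xi$, fix an occurrence at which the descent stops. It determines a reading $R_\xi$ of $\xi\sigma$ that occurs in $Z'$ at depth at most $d_u$.

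Evaluate schemes in the Heyting chain $0<\frac12<1$, ignoring modalities. Put $v(\xi)=1$ if $\xi$ is used, $v(\xi)=\frac12$ if $\xi$ is unused and $\xi\sigma\in\Tr$, and $v(\xi)=0$ otherwise. Identifying $\frac12$ with $1$ is a homomorphism onto the two-element algebra. So for every scheme $H$, we have $v(H)>0$ if and only if $H\sigma\in\Tr$. By construction $v(Z_0)=1$, and therefore $v(P_0)=1$ by Lemma~\ref{lem:schemes}.

Now descend through $P_0$, taking both sides of each conjunction and a side of value $1$ of each disjunction. Every subscheme $H$ at which this descent stops has value $1$, so $H\sigma$ has a reading. If some such $H$ were not a metavariable, $P$ would have a reading that is not a tree. Hence every such $H$ is a used metavariable $\xi$. Putting $R_\xi$ in its place gives a reading $P'$ of $P$. Every occurrence of an atom in $P'$ lies in a copy of some $R_\xi$ rooted at depth at most $d_u$. As $R_\xi$ also occurs in $Z'$ at depth at most $d_u$, the tree $P'$ is $d_u$-close to $Z'$.
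\end{proof}

\subsection{From Machines to Tree Systems}

\begin{definition}[Tree system]\label{def:system}
A \emph{tree system} has a finite set of indices, finitely many \emph{seeds} $(A,i)$, \emph{pair rules} $(i,j,l)$ and \emph{step rules} $(i,u,j,l)$, and a \emph{goal} $(T,\omega)$. Here $i,j,l,\omega$ are indices, $A$ and $T$ are trees, and $u$ is a closed term.

A \emph{solution} is a family of sets of formulas $X_i$ such that:
\begin{itemize}
\item $A\in X_i$ for each seed;
\item for each pair rule, $A\in X_i$ and $B\in X_j$ imply $A\wedge B\in X_l$;
\item for each step rule, $Z\in X_i$, $Z\to P\in|u|$ and $P\in X_j$ imply $Z\in X_l$.
\end{itemize}
A \emph{barrier} is a family of sets of trees $C_i$ such that $T\notin C_\omega$ and:
\begin{itemize}
\item $A\in C_i$ for each seed;
\item for each pair rule, $C_i\cap C_j=\emptyset$ and $C_i^\wedge\cap C_j^\wedge\subseteq C_l$;
\item for each step rule, if $Z\in C_i$ and some $P\in C_j$ is $d_u$-close to $Z$, then $Z\in C_l$.
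\end{itemize}
\end{definition}

\begin{theorem}[Simulation Theorem]\label{thm:sim}
From a machine one can compute a tree system with the following properties. If the machine accepts, then $T\in X_\omega$ in every solution. If it does not accept, then the system has a barrier.
\end{theorem}
\begin{proof}
\emph{Coding.} Take atoms $e_1,e_2,k_0,k_1$, and read subscripts of $k$ modulo $2$. For $i\in\{1,2\}$ put
\[
\nu_i(0)=k_0\wedge(k_1\wedge e_i),\qquad \nu_i(n+1)=k_{n+1}\wedge\nu_i(n),\qquad \gamma(\vec n)=\nu_1(n_1)\wedge\nu_2(n_2).
\]
The atom $e_i$ occurs once in $\gamma(\vec n)$, at depth $n_i+3$. For $\delta_i=1$, $0$ and $-1$, the formula $\nu_i(n+\delta_i)\to\nu_i(n)$ is an instance of, respectively,
\[
A\wedge B\to B,\qquad A\to A,\qquad A\wedge(B\wedge C)\to B\wedge(A\wedge(B\wedge C)).
\]
So for each of the nine updates $\delta$, all formulas $\gamma(\vec n+\delta)\to\gamma(\vec n)$ are instances of a single valid scheme. By Lemma~\ref{lem:schemes} they lie in $|u_\delta|$ for some closed $u_\delta$. Fix an even $M$ greater than every $d_{u_\delta}+1$. These choices do not depend on the machine.

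Put $h(0)=0$, and for $n>0$ let $h(n)\in\{1,\dots,M\}$ be congruent to $n$ modulo $M$. We apply $h$ to pairs componentwise.

\emph{The system.} The indices are $\nm{key}_0$, $\nm{key}_1$, $\nm{num}_{i,b}$, $\nm{conf}_{\vec b}$ and $\nm{reach}_{\rho,\vec b}$, where $b$ and the entries of $\vec b$ range over $\{0,\dots,M\}$. The seeds are
\[
(k_0,\nm{key}_0),\quad(k_1,\nm{key}_1),\quad(\nu_i(0),\nm{num}_{i,0}),\quad(\gamma(\vec0),\nm{reach}_{\rho_0,\vec0}).
\]
The goal is $(\gamma(\vec0),\nm{reach}_{\rho_f,\vec0})$. The pair rules are
\[
(\nm{key}_{(b+1)\bmod2},\ \nm{num}_{i,b},\ \nm{num}_{i,h(b+1)})\qquad\text{and}\qquad(\nm{num}_{1,b_1},\ \nm{num}_{2,b_2},\ \nm{conf}_{\vec b}).
\]
For each transition $(\rho,g,\delta,\rho')$ and each $\vec n$ satisfying $g$, we take the step rule
\begin{equation}\label{eq:step}
(\nm{conf}_{h(\vec n+\delta)},\ u_\delta,\ \nm{reach}_{\rho,h(\vec n)},\ \nm{reach}_{\rho',h(\vec n+\delta)}).
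\end{equation}
All these rules already arise with $n_1,n_2\le M+1$.

\emph{Solutions.} By induction, every solution has $\nu_i(n)$ at index $\nm{num}_{i,h(n)}$ and $\gamma(\vec n)$ at index $\nm{conf}_{h(\vec n)}$. By induction on runs, it has $\gamma(\vec n)$ at index $\nm{reach}_{\rho,h(\vec n)}$ whenever $(\rho,\vec n)$ is reachable. This proves the first claim.

\emph{The barrier.} Suppose that the machine does not accept. A \emph{variant} of a tree is obtained by exchanging the two sides of some of its conjunctions. We assign
\begin{itemize}
\item to $\nm{key}_b$ the set $\{k_b\}$;
\item to $\nm{num}_{i,b}$ the variants of the trees $\nu_i(n)$ with $h(n)=b$;
\item to $\nm{conf}_{\vec b}$ the variants of the trees $\gamma(\vec n)$ with $h(\vec n)=\vec b$;
\item to $\nm{reach}_{\rho,\vec b}$ the variants of the trees $\gamma(\vec n)$ with $h(\vec n)=\vec b$ and $(\rho,\vec n)$ reachable.
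\end{itemize}
This family contains the seeds and omits the goal. The two sets at the premises of each pair rule are disjoint.

For a pair rule of the first kind, let $C$ be the set at $\nm{num}_{i,b}$. As $M$ is even, each member of $C$ has as its conjuncts $k_b$ and a conjunction. Let $A\in\{k_{b+1}\}^\wedge\cap C^\wedge$. Then $A$ is a conjunction with a conjunct $k_{b+1}$. So $A\notin C$, and its other conjunct is in $C$, as required. For a rule of the second kind, a formula in the corresponding intersection contains both $e_1$ and $e_2$. It is therefore in neither of the two sets, and so it has one conjunct in each.

For the rule~\eqref{eq:step}, let $P$ be a variant of $\gamma(\vec n')$, where $h(\vec n')=h(\vec n)$ and $(\rho,\vec n')$ is reachable. Let $Z$ be a variant of $\gamma(\vec n'')$, where $h(\vec n'')=h(\vec n+\delta)$. Then $n''_i\equiv n'_i+\delta_i$ modulo $M$. If $P$ is $d_{u_\delta}$-close to $Z$, comparing the depths of $e_i$ gives $|n''_i-n'_i-\delta_i|\le d_{u_\delta}+1<M$. Hence $\vec n''=\vec n'+\delta$. Moreover $\vec n'$ satisfies $g$, because $h$ records whether a counter is zero. So $(\rho',\vec n'')$ is reachable.
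\end{proof}

In the next two sections we fix a tree system given by this theorem, and distinct atoms $p,q,r$.

\section{Undecidability of \textsf{JIK} and \textsf{JIKt}}\label{sec:jik}

\begin{theorem}\label{thm:A}
If $\jk4\in\mathcal X$ and $\jfd\notin\mathcal X$, then $\JX_\CS$ is $\Sigma^0_1$-hard.
\end{theorem}

We express $A\in X_i$ by an implication $\sat{a_i}A\to\Theta$. The axiom $\jk4$ turns such an implication into evidence, and $\jk2$ turns evidence back into such an implication. A fixed set of terms can thus be used over and over again.

\subsection{Definition and Provability}

We first split each rule into \emph{instructions}, using indices $i',j'$ that are fresh for that rule.
\begin{itemize}
\item A pair rule $(i,j,l)$ becomes $\nm{pre}(\nm{fst},i,i')$, $\nm{pre}(\nm{snd},j,j')$ and $\nm{meet}(i',j',l)$.
\item A step rule $(i,u,j,l)$ becomes $\nm{pre}(u,j,j')$ and $\nm{meet}(i,j',l)$.
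\end{itemize}
A family $(X_i)$ \emph{obeys} $\nm{pre}(u,j,l)$ if $Z\to P\in|u|$ and $P\in X_j$ imply $Z\in X_l$. It obeys $\nm{meet}(i,j,l)$ if $X_i\cap X_j\subseteq X_l$. A family that contains the seeds and obeys all instructions restricts to a solution.

Take a satisfier variable $a_i$ for each index, and a proof variable $y_B$ for each $B\in\{q,\ r,\ r\to q\}$. Put
\[
\Theta=[y_q]q\wedge[y_r]r\wedge[y_{r\to q}](r\to q),\qquad\qquad \reg_i^B=a_i\upd y_B.
\]
Let $\Gamma$ consist of the formulas
\[
\begin{array}{ll}
\sat{a_i}A\to\Theta & \text{for each seed }(A,i),\\[2pt]
\sat{\reg_j^q\star(u\star a_l)}q\to\Theta & \text{for each }\nm{pre}(u,j,l),\\[2pt]
\sat{(\cS\cdot\reg_i^{r\to q}\cdot\reg_j^r)\star a_l}q\to\Theta & \text{for each }\nm{meet}(i,j,l).
\end{array}
\]

\begin{lemma}\label{lem:Aprov}
If the machine accepts, then $\Gamma\vdash\sat{a_\omega}T\to\Theta$.
\end{lemma}
\begin{proof}
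Let $X_i=\{A\mid\Gamma\vdash\sat{a_i}A\to\Theta\}$. This family contains the seeds. If $A\in X_i$, then $\Gamma\vdash[\reg_i^B](A\to B)$ for each of the three formulas $B$, by $\jk4$.

For $\nm{pre}(u,j,l)$, let $Z\to P\in|u|$ and $P\in X_j$. From $\Gamma$ and $\sat{a_l}Z$, two uses of $\jk2$ give $\sat{u\star a_l}P$ and then $\sat{\reg_j^q\star(u\star a_l)}q$. This gives $\Theta$, so $Z\in X_l$.

For $\nm{meet}(i,j,l)$, let $Z\in X_i\cap X_j$. Then $\Gamma\vdash[\cS\cdot\reg_i^{r\to q}\cdot\reg_j^r](Z\to q)$, so $Z\in X_l$ by $\jk2$ and the hypothesis for this instruction. Now apply Theorem~\ref{thm:sim}.
\end{proof}

\subsection{The Countermodel}

\begin{lemma}\label{lem:extend}
A barrier $(C_i)$ can be extended, by sets of formulas at the fresh indices, so that the family $(\widehat{C_i})$ obeys all instructions.
\end{lemma}
\begin{proof}
For a step rule put $C_{j'}=(\Fm\setminus C_i)\cup C_l$. Then $C_i\cap C_{j'}\subseteq C_l$, which settles $\nm{meet}$. Let $Z\to P\in|u|$ and $P\in\widehat{C_j}$. By Lemma~\ref{lem:rigid} and the definition of a barrier, every reading of $Z$ that lies in $C_i$ lies in $C_l$. So $Z\in\widehat{C_{j'}}$.

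For a pair rule put
\[
C_{i'}=C_i^\wedge\cup\{[t]P\mid t\text{ a proof term and }P\in\widehat{C_i}\cap\Tr\},
\]
and define $C_{j'}$ likewise. As $C_i\cap C_j=\emptyset$, no member of $\Tr$ is in both $\widehat{C_i}$ and $\widehat{C_j}$. Hence $C_{i'}\cap C_{j'}=C_i^\wedge\cap C_j^\wedge\subseteq C_l$.

It remains to show that $Z\to P\in\Ax$ and $P\in\widehat{C_i}$ imply $Z\in\widehat{C_{i'}}$. The argument for $j$ is the same. We may assume $Z\in\Tr$, so $P\in\Tr$. Then $P$ has readings, and they are all trees. So $P$ is an atom, a conjunction or a disjunction, and it is not a disjunction of two diamond formulas. The axiom is therefore an instance of $\nm{fst}$, $\nm{snd}$, $\nm{inl}$, $\nm{inr}$ or $\jtb$. In the first two cases each reading of $Z$ has a conjunct in $C_i$. In the next two, each reading of $Z$ is a reading of $P$. In the last, $Z=[t]P$ is its own only reading and lies in $C_{i'}$.
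\end{proof}

\begin{lemma}\label{lem:Amodel}
If the machine does not accept, then $\Gamma\nvdash\sat{a_\omega}T\to\Theta$.
\end{lemma}
\begin{proof}
Take a barrier, extended as in Lemma~\ref{lem:extend}. We define a model on the chain $0<1<2$. All atoms are false at $0$ and true at $1$ and $2$. At worlds $1$ and $2$, every satisfier has the set $\Tr$ and every proof term has the set $\Fm$, except that $E_1(y_B)=\{B\}$. World $2$ then forces exactly $\Tr$, so every formula forced at any world is in $\Tr$.

At world $0$ put $E_0(c)=\CS(c)$, \ $E_0(y_B)=\emptyset$ and
\[
E_0(\reg_i^B)=\{A\to B\mid A\in\widehat{C_i}\}\cup\{A\to B'\mid A\notin\Tr,\ B'\in\Fm\}.
\]
Put $E_0(s\cdot t)=E_0(s)\cdot E_0(t)$ and $E_0(s+t)=E_0(s)\cup E_0(t)$. Every other proof term has the set $\Fm$. For satisfiers put $E_0(m)=\Fm\setminus\widehat{D_m}$, where
\begin{itemize}
\item $D_{a_i}=C_i$;
\item $D_{u\star a_l}=C_j$ for each $\nm{pre}(u,j,l)$, which is unambiguous because $l$ is fresh;
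\item $D_m=\{q\}$ if $\sat mq\to\Theta$ is the hypothesis of an instruction;
\item $D_m=\emptyset$ otherwise, so that $E_0(m)=\Tr$.
\end{itemize}
All sets grow along the chain, and (E1), (E3) and (E4) are immediate.

Condition (E5) needs checking only for $\reg_i^B$ at world $0$. Suppose $0\Vdash\sat{a_i}A\to[y_B]B'$. As $E_0(y_B)$ is empty, $A\in\widehat{C_i}$. If $A\in\Tr$, then $1\Vdash\sat{a_i}A$, so $1\Vdash[y_B]B'$ and $B'=B$. Whether or not $A\in\Tr$, we get $A\to B'\in E_0(\reg_i^B)$.

Condition (E2) is automatic when the set of $s\star m$ is $\Tr$. Three cases remain, all at world $0$.
\begin{itemize}
\item For $u\star a_l$, it holds because $(\widehat{C_i})$ obeys $\nm{pre}(u,j,l)$.
\item For $\reg_j^q\star(u\star a_l)$, it holds vacuously. Every antecedent in $E_0(\reg_j^q)$ is in $\widehat{C_j}$, hence outside $E_0(u\star a_l)$.
\item For the satisfier of $\nm{meet}(i,j,l)$, suppose that it fails. Then there are $Z\notin\widehat{C_l}$ and $Q\in\widehat{\{q\}}$ such that $Z\to Q$ is in $\Tr$ and in $\Ax\cdot E_0(\reg_i^{r\to q})\cdot E_0(\reg_j^r)$. Since $Z\in\Tr$, also $Q\in\Tr$. So $q$ is a reading of $Q$, and $Q$ is neither $r$ nor $r\to q$. Apply Lemma~\ref{lem:app}. Cases (b) and (e) do not apply. Case (a) would give $Q=r\to q$. In case (d) we have $Z=A\vee B$ with $A$ or $B$ in $\Tr$, which would give $Q=r\to q$ or $Q=r$. Case (c) gives $Z\in\widehat{C_i}\cap\widehat{C_j}\subseteq\widehat{C_l}$, a contradiction.
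\end{itemize}

So we have a model, and $\Theta$ holds exactly at worlds $1$ and $2$. Each member of $\Gamma$ has the form $\sat mA\to\Theta$ for a tree $A\in D_m$. No tree is forced at $0$, so $0\nVdash\sat mA$. Hence $0\Vdash\Gamma$. But $T\notin C_\omega$ gives $0\Vdash\sat{a_\omega}T$. Lemma~\ref{lem:sound} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemmas~\ref{lem:Aprov} and~\ref{lem:Amodel}, the machine accepts if and only if $\bigwedge\Gamma\to\sat{a_\omega}T\to\Theta$ is a theorem. This formula is computable from the machine.
\end{proof}

\section{Undecidability of \textsf{JIK4} and \textsf{JIS4}}\label{sec:jis4}

The previous construction relies on different satisfiers holding different sets. In $\nm{JIS4}$ all satisfiers are equivalent: if $c$ justifies $\jtd$, then $\sat mA$ gives $\sat{c\star m}\sat nA$ by $\jk2$, and hence $\sat nA$ by $\jfd$. We therefore store the sets in proof variables.

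\begin{theorem}\label{thm:B}
If $\jk4,\jk5,\jfb\in\mathcal X$, then $\JX_\CS$ is $\Sigma^0_1$-hard.
\end{theorem}

\subsection{A Universal Refutation}

Fix variables $a$ and $y$, and put $o=a\upd y$. This single term refutes everything that any term refutes.

\begin{lemma}\label{lem:omni}
The formula $[s]\neg A\to[o](A\to B)$ follows propositionally from instances of $\jk2$, $\jk4$ and $\jk5$.
\end{lemma}
\begin{proof}
Assume $[s]\neg A$. Then $\sat aA$ gives $\sat{s\star a}\bot$ and hence $\bot$. So $\sat aA\to[y]B$ holds, and $\jk4$ applies.
\end{proof}

This has a consequence for arithmetic. Let $\nm T$ be a consistent, recursively enumerable extension of Heyting arithmetic. Let $\mathrm{Prf}$ be a decidable relation whose instances are decided correctly in $\nm T$, and such that $\nm T\vdash\varphi$ if and only if $\mathrm{Prf}(n,\varphi)$ for some $n$. In a \emph{provability semantics} in the style of~\cite{Art01}, an interpretation $*$ assigns arbitrary sentences to atoms and arbitrary numbers to proof variables. It commutes with the connectives and sends $[t]A$ to $\mathrm{Prf}(t^*,A^*)$. The number $t^*$ depends only on the values of the variables and constants in $t$. We allow satisfiers and diamond formulas to be interpreted in any way.

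\begin{corollary}\label{cor:arith}
No provability semantics makes all interpretations of $\jk2$, $\jk4$ and $\jk5$ provable in $\nm T$.
\end{corollary}
\begin{proof}
Otherwise $\nm T$ proves every interpretation of $[x]\neg p\to[o]\neg p$, where $x\neq y$. Fix the values of $a$ and $y$, and let $n=o^*$. If $\nm T\vdash\neg\varphi$, interpret $p$ as $\varphi$ and $x$ as a proof of $\neg\varphi$. Then $\nm T$ proves $\mathrm{Prf}(n,\neg\varphi)$, which is therefore true. So $\nm T\vdash\neg\varphi$ if and only if $\mathrm{Prf}(n,\neg\varphi)$. But refutability in a consistent extension of Heyting arithmetic is undecidable.
\end{proof}

\subsection{Definition and Provability}

For each formula $F$ that we need, let $z_F$ be a fresh proof variable. We reason under the hypotheses $[z_F]F$. For a term $s$ and a formula $B$ put
\[
\nm{wrap}(s,B)=\cS\cdot(\cS\cdot(\cK\cdot z_{B\to q}))\cdot(\cK\cdot s).
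\]
For a term $t$ and a proof variable $x$, let $N=[t\cdot x]q$ and put
\[
t_1=\cS\cdot(\cK\cdot z_{N\to r\to p})\cdot(\nm{app}\cdot{!t}),\qquad
t_2=\cS\cdot t_1\cdot o,\qquad
\nm{test}(t,x)=\nm{case}\cdot z_{r\to p}\cdot t_2\cdot(\nm{inl}\cdot z_r).
\]

\begin{lemma}\label{lem:gadgets}
Under these hypotheses, $[s]A$ implies $[\nm{wrap}(s,B)]((A\to B)\to q)$. Moreover, $[t](A\to q)$ and $[o]([x]A\to r)$ together imply $[\nm{test}(t,x)]p$.
\end{lemma}
\begin{proof}
The term $\cK\cdot z_{B\to q}$ justifies $A\to B\to q$. Applying $\cS$ gives $(A\to B)\to A\to q$, and applying it again gives $((A\to B)\to A)\to(A\to B)\to q$. The term $\cK\cdot s$ justifies $(A\to B)\to A$.

For the second claim, $\jfb$ shows that $\nm{app}\cdot{!t}$ justifies $[x]A\to N$. So $t_1$ justifies $[x]A\to r\to p$, and $t_2$ justifies $[x]A\to p$. Then $\nm{case}\cdot z_{r\to p}\cdot t_2$ justifies $r\vee[x]A\to p$, while $\nm{inl}\cdot z_r$ justifies $r\vee[x]A$.
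\end{proof}

Take a proof variable $x_i$ for each index of the tree system. For a step rule $(i,u,j,l)$ put $s=x_i$. For a pair rule $(i,j,l)$ put $s=\nm{pair}\cdot x_i\cdot x_j$ and $u=\nm{snd}$. To each rule we attach fresh proof variables $f,f'$ and three pairs $(t,x)$, called \emph{transfers}:
\begin{equation}\label{eq:transfers}
(\nm{wrap}(s,r\to q),\ f),\qquad(\nm{wrap}(x_j,r),\ f'),\qquad\bigl(\cS\cdot f\cdot(\cS\cdot(\cK\cdot f')\cdot u),\ x_l\bigr).
\end{equation}
A transfer $(t,x)$ is meant to say that $[t](A\to q)$ implies $[x]A$ for all $A$. Let $\Gamma$ now consist of
\begin{itemize}
\item the formulas $[x_i]A$ for the seeds $(A,i)$;
\item the negation $\neg[x_\omega]T$, and the negations $\neg[\nm{test}(t,x)]p$ for the transfers $(t,x)$;
\item the formulas $[z_F]F$, where $z_F$ occurs in one of these test terms or $F$ is one of these negations.
\end{itemize}

\begin{lemma}\label{lem:Bprov}
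If the machine accepts, then $\Gamma\vdash\bot$.
\end{lemma}
\begin{proof}
Suppose not. Let $\Delta$ be a maximal set of box formulas with $\Gamma,\Delta\nvdash\bot$. It contains every box formula derivable from $\Gamma\cup\Delta$.

Let $(t,x)$ be a transfer and $[t](A\to q)\in\Delta$. We claim that $[x]A\in\Delta$. Otherwise $\Gamma,\Delta\vdash\neg[x]A$ by maximality. For each $F\in\Gamma\cup\Delta$, some formula $[s]F$ is derivable from $\Gamma\cup\Delta$: use $\jfb$ for box formulas and $z_F$ for negations. The Lifting Lemma therefore gives $\Gamma,\Delta\vdash[s']\neg[x]A$ for some $s'$. Lemma~\ref{lem:omni} gives $[o]([x]A\to r)$, and Lemma~\ref{lem:gadgets} gives $[\nm{test}(t,x)]p$. This contradicts the consistency of $\Gamma\cup\Delta$.

Put $X_i=\{A\mid[x_i]A\in\Delta\}$. This family contains the seeds. Consider a rule, and suppose that $[s]Z\in\Delta$, $Z\to P\in|u|$ and $P\in X_j$. By Lemma~\ref{lem:gadgets} and the claim, $\Delta$ contains $[f](Z\to r\to q)$ and $[f'](P\to r)$. Then $\cS\cdot(\cK\cdot f')\cdot u$ justifies $Z\to r$, and the third term in~\eqref{eq:transfers} justifies $Z\to q$. By the claim, $Z\in X_l$. This is the condition for a step rule. The condition for a pair rule is the case $Z=A\wedge B$ and $P=B$.

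So $(X_i)$ is a solution. Theorem~\ref{thm:sim} gives $[x_\omega]T\in\Delta$, although $\neg[x_\omega]T\in\Gamma$.
\end{proof}

\subsection{The Countermodel}

Suppose that the machine does not accept, and let $(C_i)$ be a barrier. We define a model with a single world, so we speak of true and false formulas. All atoms are true, and $E(m)=\emptyset$ for every satisfier. Put
\[
E(c)=\CS(c),\qquad E(y)=\emptyset,\qquad E(z_F)=\{F\},\qquad E(x_i)=C_i.
\]
For the variables attached to a rule put
\[
E(f)=\{Z\to r\to q\mid Z\in E(s)\},\qquad E(f')=\{P\to r\mid P\in C_j\}.
\]
Compound subterms of the test terms are evaluated exactly: $\cdot$ and $+$ are read as $\cdot$ and $\cup$ on sets, and $E(!t)=\{[t]A\mid A\in E(t)\}$. There are two exceptions, namely $o$ and the term $t_2$ of each test:
\[
E(o)=\{A\to B\mid A\text{ is false}\},\qquad
E(t_2)=\{F\mid F\text{ is not of the form }A\to p\}.
\]
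Every remaining proof term has the set $\Fm$.

This definition is not circular. Membership of a formula in $E(o)$ depends only on the truth of one of its proper subformulas. No other set depends on $E(o)$, because $o$ occurs only as the last argument of the terms $t_2$.

Note that $t\cdot x$ is not a subterm of a test term when $(t,x)$ is a transfer. Hence the formula $N=[t\cdot x]q$ is true.

\begin{lemma}\label{lem:transfers}
Let $(t,x)$ be a transfer.
\begin{enumerate}
\item No member of $E(t)$ has $p$ or a box formula as its tail.
\item If $A\to q\in E(t)$, then $[x]A$ is true.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the rule to which the transfer belongs. The set $E(s)$ consists of trees and is included in $C_i^\wedge$. For a pair rule this follows from Lemma~\ref{lem:app}, since only cases (a) and (b) apply to a tree $F$. It follows that all members of $E(x)$ are true. So for 2 it is enough to show $A\in E(x)$.

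\emph{The first two transfers.} Here $t=\nm{wrap}(s',B)$, and $E(s')$ is a set of trees. Put
\[
U_1=\Ax\cdot\{B\to q\},\qquad U_2=\Ax\cdot U_1,\qquad V=\Ax\cdot E(s'),
\]
so that $E(t)\subseteq\Ax\cdot U_2\cdot V$. By Lemma~\ref{lem:app}, the members of $U_1$ are disjunctions, formulas $\sat m(B\to q)$, and implications of the forms
\[
Y\to B\to q,\qquad Y\to(B\to q)\wedge Y,\qquad(Y\to q)\to B\vee Y\to q.
\]
By the same lemma, $U_2$ consists of implications, disjunctions and diamond formulas. Every tail in $U_2$, and hence in $E(t)$, is $q$, a conjunction, a disjunction or a diamond formula. This proves 1.

The members of $U_2$ with tail $q$ have arity $2$ or $3$. Those of arity $2$ arise by (c) and have the forms
\[
(Y\to B)\to Y\to q\qquad\text{and}\qquad((Y\to q)\to B\vee Y)\to(Y\to q)\to q.
\]
So $A\to q\in E(t)$ must arise by (c) from one of these. The implications in $V$ have the form $Y'\to F$ or $Y'\to F\wedge Y'$ with $F\in E(s')$. None of them has consequent $Y\to q$, which excludes the second form. Thus $A=Y\to B$ and $(Y\to B)\to Y\in V$. As $Y\neq F\wedge(Y\to B)$, we get $Y\in E(s')$. Hence $A\in E(x)$.

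\emph{The third transfer.} Here $E(t)\subseteq\Ax\cdot E(f)\cdot V$, where $V=\Ax\cdot(\Ax\cdot E(f'))\cdot|u|$. By Lemma~\ref{lem:app}, every tail in $E(t)$ is $q$ or a conjunction, which proves 1.

The members of $E(f)$ have arity $2$. So $A\to q\in E(t)$ arises by (c), with $A\in E(s)$ and $A\to r\in V$. The set $\Ax\cdot E(f')$ consists of implications, disjunctions and diamond formulas. Its members with tail $r$ have the forms $Y\to P\to r$ and $(Y\to r)\to P\vee Y\to r$, where $P\in C_j$. So $A\to r$ arises by (c), and it arises from the first form because $A$ is a tree. Therefore $A\to P\in|u|$ for some $P\in C_j$.

For a step rule, Lemma~\ref{lem:rigid} shows that $P$ is $d_u$-close to $A$, so $A\in C_l$. For a pair rule, $A\to P$ is an axiom between trees, hence an instance of $\nm{fst}$ or $\nm{snd}$. So $A\in C_i^\wedge\cap C_j^\wedge\subseteq C_l$.
\end{proof}

\begin{lemma}\label{lem:test}
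For each transfer $(t,x)$, the set $\Ax\cdot E(t_1)\cdot E(o)$ contains no formula $A\to p$, and $E(\nm{test}(t,x))$ is empty.
\end{lemma}
\begin{proof}
Put $V=\Ax\cdot E(!t)$. An implication in $V$ comes from $\cK$, $\nm{pair}$, $\jk1$, $\jk2$ or $\jtb$. So it is a member of $E(t)$, or it has one of the forms
\[
Y\to[t]F,\qquad Y\to[t]F\wedge Y,\qquad[s']A\to[t\cdot s']B,\qquad\sat mA\to\sat{t\star m}B,
\]
where $F$ and $A\to B$ are in $E(t)$. By Lemma~\ref{lem:transfers}, no member of $V$ has tail $p$. By the same lemma, if $Y\to N\in V$, then $Y$ is a true formula of the form $[x]A$.

Put $U=\Ax\cdot\{N\to r\to p\}$. This set consists of implications, disjunctions and diamond formulas. Its members with tail $p$ have the forms
\begin{equation}\label{eq:U}
Y\to N\to r\to p,\qquad(N\to r)\to N\to p,\qquad(Y\to r\to p)\to N\vee Y\to r\to p.
\end{equation}
We have $E(t_1)\subseteq\Ax\cdot U\cdot V$. By Lemma~\ref{lem:app}, $E(t_1)$ contains neither $\bot$ nor a box formula, and the conjuncts of its conjunctions lie in $U\cup V$.

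Consider a member of $E(t_1)$ with tail $p$. It cannot arise by (d), since no member of $V$ has tail $p$. So it is listed in~\eqref{eq:U}, or it arises by (c) from a listed formula. From the first form, (c) gives $Y\to r\to p$ with $Y\to N\in V$, and then $Y$ is true. From the second it gives nothing, since $(N\to r)\to N\notin V$. From the third it can only give $(Y\to r\to p)\to r\to p$, whose antecedent is true. We conclude:
\begin{itemize}
\item[($*$)] $E(t_1)$ contains no formula $A\to p$, and if it contains $A\to B\to p$, then $A$ is true.
\end{itemize}

Now suppose that $F\to G\to A\to p\in\Ax$ with $F\in E(t_1)$ and $G\in E(o)$. Case (b) does not apply, and ($*$) excludes (a) and (d). In case (c), ($*$) shows that the antecedent of $G$ is true, contrary to $G\in E(o)$. In case (e) we have $G\to A\to p\in U\cup V$, so $G=N\to r$ by~\eqref{eq:U}. As $N$ is true, this again contradicts $G\in E(o)$. The first claim follows.

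Finally, $E(t_2)$ contains no formula $B\to p$. So the only implication in $\Ax\cdot\{r\to p\}\cdot E(t_2)$ is $r\to p$. By part 2 of Lemma~\ref{lem:app}, $r\notin\Ax\cdot\{r\}$. Hence $E(\nm{test}(t,x))$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We check that the structure just defined is a model. Condition (E1) holds for the terms $t_2$ by Lemma~\ref{lem:test}, and for all other terms by definition. Conditions (E2)--(E4) are immediate. Condition (E5) matters only for $o$. If $\sat aA\to[y]B$ is true, then $A$ is false because $E(y)$ is empty, so $A\to B\in E(o)$.

The formulas for the seeds are true. The negations in $\Gamma$ are true by Lemma~\ref{lem:test} and because $T\notin C_\omega$. Each hypothesis $[z_F]F$ is true, since $F$ is one of these negations or has an atom as its tail. By Lemma~\ref{lem:sound}, $\Gamma\nvdash\bot$. Together with Lemma~\ref{lem:Bprov}, this shows that the machine accepts if and only if $\neg\bigwedge\Gamma$ is a theorem.
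\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:A} covers $\nm{JIK}$ and $\nm{JIKt}$. Theorem~\ref{thm:B} covers $\nm{JIK4}$ and $\nm{JIS4}$. If $\CS$ is decidable, the theorems of each logic are recursively enumerable.
\end{proof}

\begin{corollary}
In each of the four logics, it is undecidable whether a given realisation of an $\nm{IK}$-theorem is provable.
\end{corollary}
\begin{proof}
The goal tree $T=\gamma(\vec0)$ is also a seed. Replace all terms by modalities. In Section~\ref{sec:jik} the conclusion then coincides with one of the hypotheses. In the present section $\Gamma$ then contains both $\Box T$ and $\neg\Box T$. So the formulas of both reductions always realise $\nm{IK}$-theorems.
\end{proof}

\begin{remark}[Other propositional axioms]\label{rem:other}
For a separating specification, Theorem~\ref{thm:main} holds over any finite axiomatisation of intuitionistic logic. The proofs used only Lemma~\ref{lem:schemes} and closed terms $\cK,\cS,\nm{pair},\dots$ that justify their schemes and have extensions inside $\Ax$. Prove one of these schemes using constants with one scheme each. The extension of the resulting term consists of the instances of a single valid scheme that generalises the given one. By inspection, none of the propositional schemes in Figure~\ref{fig:ax} has a valid proper generalisation. So the term is as required.
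\end{remark}

\section{Between \textsf{JCK} and \textsf{JIK}}\label{sec:between}

We turn to Theorem~\ref{thm:dichotomy}. Theorem~\ref{thm:A} already covers the logics that contain $\jk4$.

\subsection{Distribution over Disjunction}

The axiom $\jk3$ looks harmless, since it only breaks a formula into parts. However, it lets one term inspect unboundedly many disjuncts, and these can spell out a run. To exploit this we need a form of Hindley's converse principal type theorem~\cite{Hin69}. We include a proof.

\begin{lemma}[Exact terms]\label{lem:exact}
Let $\CS$ be separating, and let $H$ be an intuitionistically valid scheme built with $\to$, $\wedge$ and $\vee$. Then the instances of $H$ are exactly the extension of some closed term.
\end{lemma}
\begin{proof}
Choose the constants $\cK,\cS,\nm{pair},\nm{inl},\nm{inr}$ so that each justifies only its own scheme. Consider $\lambda$-terms over these constants, with formulas as simple types. Each occurrence of a constant may take any instance of its scheme as its type. Eliminate abstractions from the inside out: replace $\lambda x.x$ by $\cS\cK\cK$, replace $\lambda x.R$ by $\cK R$ for any other variable or constant $R$, and replace $\lambda x.RR'$ by $\cS(\lambda x.R)(\lambda x.R')$. Each replacement preserves the set of types. So the types of a closed $\lambda$-term form the extension of a closed proof term.

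Take a $\lambda$-variable $y_G$ for each subscheme $G$ of $H$. Let $(R_1,R_1'),\dots,(R_n,R_n')$ list the following pairs, for the compound subschemes of $H$:
\[
(y_{G\to G'}\,y_G,\ y_{G'}),\quad(\nm{pair}\,y_G\,y_{G'},\ y_{G\wedge G'}),\quad(\nm{inl}\,y_G,\ y_{G\vee G'}),\quad(\nm{inr}\,y_{G'},\ y_{G\vee G'}).
\]
The two members of every pair can be given the same type exactly when, for some substitution $\sigma$, each $y_G$ has type $G\sigma$. Let $\vec y$ list the variables other than $y_H$. Since a bound variable $f_i$ has a single type, the types of
\[
\lambda y_H.\,\cK\,y_H\,\bigl(\lambda\vec y\,f_1\dots f_n\,g.\ g\,(f_1R_1)(f_1R_1')\dots(f_nR_n)(f_nR_n')\bigr)
\]
are exactly the formulas $H\sigma\to H\sigma$. Apply the corresponding proof term to the term for $H$ given by Lemma~\ref{lem:schemes}.
\end{proof}

\begin{proposition}\label{prop:jk3}
Let $\mathcal X$ be $\{\jk3\}$ or $\{\jk3,\jk5\}$, and let $\CS$ be separating. Given a satisfier $m$, it is undecidable whether $\vdash\sat aq\to\sat mq$.
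\end{proposition}
\begin{proof}
Take a machine whose states are numbers. Say that $A_0\wedge(A_1\wedge A_2)$ \emph{codes} the triple of the arities of $A_0,A_1,A_2$, read as a configuration. Write $\bar n$ for a scheme $\alpha_1\to\dots\to\alpha_n\to\alpha\wedge\alpha'$ with fresh metavariables. Put $I=\bar\rho_0\wedge(\bar0\wedge\bar0)$ and $J=\bar\rho_f\wedge(\bar0\wedge\bar0)$.

To a transition $(\rho,g,\delta,\rho')$ attach the schemes $G=\bar\rho\wedge(G_1\wedge G_2)$ and $G'=\bar\rho'\wedge(G_1'\wedge G_2')$. Here $G_i$ is $\bar0$ if counter $i$ must be zero, and $\beta_i\to\beta_i'$ otherwise. The scheme $G_i'$ is $\beta_i''\to G_i$, $G_i$ or $\beta_i'$, according as $\delta_i$ is $1$, $0$ or $-1$. Every instance of $(G,G')$ codes a move of the machine. Conversely, every move arises in this way between the \emph{standard} codes, in which $n$ is written as $\bar n$ with all metavariables replaced by $q$.

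Define
\[
\nm{cell}(\tau,C,\eta)=\tau\wedge(C\wedge\eta\to\tau),\qquad\qquad\nm{list}(\tau,C,\eta)=\nm{cell}(\tau,C,\eta)\vee\eta.
\]
So each cell contains a copy of the rest of its list. By Lemma~\ref{lem:exact}, let $u$ be an exact term for $\tau\to\nm{list}(\tau,I,\eta)$. Let $v$ be a sum of exact terms for the schemes
\[
\nm{cell}(\tau,G,\nm{list}(\tau,G',\eta))\to\tau,\qquad\nm{cell}(\tau,J,\eta)\to\tau,\qquad\tau\wedge\tau\to\tau,
\]
with one scheme of the first kind for each transition. Put $m=v\star(u\star a)$.

Suppose that an accepting run has standard codes $C_0,\dots,C_n$. Put $L_{n+1}=q\wedge q$ and $L_i=\nm{list}(q,C_i,L_{i+1})$. From $\sat aq$ we derive $\sat{u\star a}L_0$. Repeated use of $\jk3$ gives the disjunction of $\sat{u\star a}(q\wedge q)$ and the formulas $\sat{u\star a}\nm{cell}(q,C_i,L_{i+1})$. Each disjunct yields $\sat mq$ by $\jk2$.

Suppose now that the machine does not accept. Let $D$ be the set of antecedents of members of $|v|$. These are all conjunctions. Let $W$ be the least set that contains every formula $\nm{cell}(q,C,L)\notin D$ and contains $A\vee B$ whenever it contains $A$ or $B$. Then $W\subseteq\Tr$ and $W\cap D=\emptyset$. Also, $A\vee B\in W$ implies $A\in W$ or $B\in W$.

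We show by induction on $L$ that $\nm{list}(q,C,L)\in W$ whenever $C$ codes a reachable configuration. This is clear if $\nm{cell}(q,C,L)\notin D$. Otherwise the cell matches a scheme of the first kind, because $C$ does not code $(\rho_f,\vec0)$ and the two conjuncts of a cell differ. So $L=\nm{list}(q,C',L')$, where $C'$ codes a reachable configuration, and the induction hypothesis gives $L\in W$.

Give each closed proof term its extension as its set. Give $a$, $u\star a$ and $m$ the sets $\{q\}$, $W$ and $\emptyset$. Give every other term of either sort the set $\Tr$. Declare $[t]A$ or $\sat nA$ true exactly when $A$ is in the set of its term, and evaluate the connectives classically. We have shown that $|u|\cdot\{q\}\subseteq W$ and $|v|\cdot W=\emptyset$, so $\jk2$ is true. The other axioms of $\JX$ and the formulas $\nm{can}$ are true by inspection. But $\sat aq\to\sat mq$ is false.
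\end{proof}

\subsection{The Decidable Cases}

Without $\jk3$ and $\jk4$, the justification axioms are Horn clauses. The method of minimal evidence~\cite{Mkr97,Kuz00} then applies.

\begin{proposition}\label{prop:dec}
If $\mathcal X\subseteq\{\jk5\}$ and $\CS$ is decidable and schematic, then $\JX_\CS$ is decidable.
\end{proposition}
\begin{proof}
We decide a formula $A$ by recursion on the nesting depth of its modalities. Let $\Sigma$ be the set of its outermost box and diamond subformulas. For $\Delta\subseteq\Sigma$, let $\mathrm{cl}(\Delta)$ be the closure of $\Delta$ and the formulas $\nm{can}$ under $\jk1$, $\jk2$, $\nm{j{+}}$ and $\nm{j{\sqcup}}$, read as rules.

Membership in $\mathrm{cl}(\Delta)$ is decidable. Indeed, the formulas that stand under a given term in $\mathrm{cl}(\Delta)$ are the instances of finitely many schemes, which may now contain atoms and variables. These are computed by recursion on the term, as in Lemma~\ref{lem:schemes}.

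Put $\Delta^\sharp=\{C\mid[t]C\in\Delta\text{ for some }t\}$. Call $\Delta$ \emph{bad} if $\jk5\in\mathcal X$ and $\Delta^\sharp,B\vdash\bot$ for some $\sat mB\in\Delta$. This concerns formulas of smaller depth, so it is decidable. Let $\Phi$ be the finite set that contains $\bigwedge\Delta\to F$ for all $\Delta\subseteq\Sigma$ and $F\in\mathrm{cl}(\Delta)\cap\Sigma$, and $\neg\bigwedge\Delta$ for all bad $\Delta$. We claim that $\vdash A$ if and only if $A$ follows from $\Phi$ in intuitionistic propositional logic, with the members of $\Sigma$ treated as atoms. The latter is decidable.

Every member of $\Phi$ is a theorem. For bad $\Delta$ this uses the Lifting Lemma and $\jk5$. Conversely, take a Kripke model of $\Phi$ that refutes $A$, and let $\Delta_w$ be the set of members of $\Sigma$ forced at $w$. Let $w$ force exactly the box and diamond formulas in $\mathrm{cl}(\Delta_w)$. This is monotone, agrees with the given model on $\Sigma$, and validates $\nm{JCK}_\CS$.

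By induction on the closure, $[t]C\in\mathrm{cl}(\Delta_w)$ implies $\Delta_w^\sharp\vdash C$. Likewise, $\sat nC\in\mathrm{cl}(\Delta_w)$ implies $\Delta_w^\sharp,B\vdash C$ for some $\sat mB\in\Delta_w$. No $\Delta_w$ is bad, so $\jk5$ is valid if it belongs to $\mathcal X$. Hence $\nvdash A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $\jk4\in\mathcal X$, apply Theorem~\ref{thm:A}. If $\jk3\in\mathcal X$ and $\jk4\notin\mathcal X$, apply Proposition~\ref{prop:jk3}. Otherwise apply Proposition~\ref{prop:dec}.
\end{proof}

\section{Conclusion}\label{sec:concl}

The justification counterparts of $\nm{IK}$, $\nm{IKt}$, $\nm{IK4}$ and $\nm{IS4}$ are undecidable. For a decidable schematic specification their non-theorems are therefore not recursively enumerable. So no effective enumeration of models with decidable truth is sound and complete for any of them. The difficulty lies in the evidence, since our countermodels have at most three worlds.

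Two cases of the decision problem remain open. For the total specification, our proof inspects the propositional axioms of Figure~\ref{fig:ax}, and Remark~\ref{rem:other} does not extend it to other axiomatisations. We also do not know whether $\jk3$ alone causes undecidability under the total specification.

The results also bear on the design of explicit diamonds. By Theorem~\ref{thm:dichotomy}, dropping only one of $\jk3$ and $\jk4$ does not restore decidability. By Corollary~\ref{cor:arith}, an arithmetical reading of local update cannot take proof terms to denote checkable proofs. Reading them as theories may be a more promising direction.

\begin{thebibliography}{99}
\bibitem{Art01} S.~Artemov (2001): \emph{Explicit provability and constructive semantics}. Bulletin of Symbolic Logic 7(1), pp.~1--36.
\bibitem{BKS13} S.~Bucheli, R.~Kuznets \& T.~Studer (2013): \emph{Decidability for justification logics revisited}. In: Logic, Language, and Computation (TbiLLC 2011), Springer.
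\bibitem{BK12} S.~R.~Buss \& R.~Kuznets (2012): \emph{Lower complexity bounds in justification logic}. Annals of Pure and Applied Logic 163(7).
\bibitem{GKMMS23} M.~Girlando, R.~Kuznets, S.~Marin, M.~Morales \& L.~Stra{\ss}burger (2023): \emph{Intuitionistic S4 is decidable}. In: LICS 2023.
\bibitem{Hin69} J.~R.~Hindley (1969): \emph{The principal type-scheme of an object in combinatory logic}. Transactions of the American Mathematical Society 146, pp.~29--60.
\bibitem{Kuz00} R.~Kuznets (2000): \emph{On the complexity of explicit modal logics}. In: CSL 2000, LNCS 1862, Springer.
\bibitem{Kuz05} R.~Kuznets (2005): \emph{On decidability of the logic of proofs with arbitrary constant specifications}. Abstract, Bulletin of Symbolic Logic 11(1).
\bibitem{Kuz08} R.~Kuznets (2008): \emph{Complexity Issues in Justification Logic}. Ph.D. thesis, City University of New York.
\bibitem{KMS21} R.~Kuznets, S.~Marin \& L.~Stra{\ss}burger (2021): \emph{Justification logic for constructive modal logic}. Journal of Applied Logics 8(8).
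\bibitem{MP25} S.~Marin \& P.~Padhiar (2025): \emph{Justification logic for intuitionistic modal logic (extended technical report)}. arXiv:2507.09427.
\bibitem{MPS26} S.~Marin, P.~Padhiar \& I.~Shillito (2026): \emph{Intuitionistic justification logic, semantically}. In: AiML 2026. arXiv:2606.31884.
\bibitem{Min67} M.~Minsky (1967): \emph{Computation: Finite and Infinite Machines}. Prentice-Hall.
\bibitem{Mkr97} A.~Mkrtychev (1997): \emph{Models for the logic of proofs}. In: LFCS 1997, LNCS 1234, Springer.
\bibitem{Pia26} M.~Piazza (2026): \emph{A Kruskal decision procedure for intuitionistic modal logic IK4}. arXiv:2608.10283.
\bibitem{Sim94} A.~Simpson (1994): \emph{The Proof Theory and Semantics of Intuitionistic Modal Logic}. Ph.D. thesis, University of Edinburgh.
\bibitem{Stu13} T.~Studer (2013): \emph{Decidability for some justification logics with negative introspection}. Journal of Symbolic Logic 78(2), pp.~388--402.
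\bibitem{TS00} A.~S.~Troelstra \& H.~Schwichtenberg (2000): \emph{Basic Proof Theory}, second edition. Cambridge University Press.
\end{thebibliography}

\end{document}
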